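\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{ntheorem}
\usepackage{geometry}
\usepackage{hyperref}
\theoremseparator{.}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Rq}[Th]{Remark}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Vv}{\mathbb{V}}
\newcommand{\VV}{\widehat{\mathbb{V}}}
\newcommand{\ZZ}{\widehat{Z}}
\newcommand{\hv}{\widehat{v}}
\newenvironment{proof}{\noindent\textit{Proof.~}}{\hfill$\blacksquare$\bigbreak}

\title{A monotone energy for the spherically symmetric massless Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
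We give a short proof of Bigorgne's theorem on the global existence and decay of small spherically symmetric solutions to the relativistic massless Vlasov-Poisson system. The symmetry allows us to rewrite the Vlasov equation so that the direction of the velocity is a mere parameter. One weighted $L^1$ norm is then nonincreasing in time, and it controls the derivatives of the force field pointwise. Neither a hierarchy of growing norms nor an $L^2$ estimate for velocity averages is needed. The argument gives slightly stronger conclusions under weaker hypotheses.
\end{abstract}

\section{Introduction}

Our aim is to give a short and self-contained proof of the main theorem of Bigorgne \cite{Big}. It concerns the relativistic massless Vlasov-Poisson system
\begin{equation}\label{VP}
\partial_t f+\hv\cdot\nabla_x f+\sigma\nabla_x\phi\cdot\nabla_v f=0,\qquad \Delta\phi=\int_{\R^3} f\,dv,
\end{equation}
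where
\begin{itemize}
\item $\hv:=v/|v|$ and $\sigma\in\{-1,1\}$.
\item $f(t,x,v)$ is a real valued function of $t\geq0$, $x\in\R^3$ and $v\in\R^3\setminus\{0\}$. It is spherically symmetric if $f(t,Rx,Rv)=f(t,x,v)$ for all $R\in SO(3)$.
\item $\phi(t,\cdot)$ is the Newtonian potential of $\int f\,dv$.
\end{itemize}
By a classical solution we mean one such that $f$ is bounded and $C^1$, and $\int|f|\,dv$ is bounded in $L^1\cap L^\infty(\R^3)$ on compact time intervals. The theorem is expressed in terms of the following objects.
\begin{enumerate}
\item The set $\Vv$ of the vector fields $\partial_t$, $\partial_i=\partial_{x^i}$, $S:=t\partial_t+x\cdot\nabla_x$ and $\Omega_{ij}:=x^i\partial_j-x^j\partial_i$.
\item The set $\VV$ of the vector fields $\partial_t$, $\partial_i$, $S$, $S_v:=v\cdot\nabla_v$ and $\widehat\Omega_{ij}:=\Omega_{ij}+v^i\partial_{v^j}-v^j\partial_{v^i}$.
\item The set $\mathbf{k}_0$ of the weights $1$, $\hv^i$, $t-x\cdot\hv$, $x^i\hv^j-x^j\hv^i$ and $x^i-t\hv^i$.
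\end{enumerate}
We write $Z^\gamma$ for a product of $|\gamma|$ elements of $\Vv$, and $\ZZ^\beta$ for a product of $|\beta|$ elements of $\VV$.

\begin{Th}\label{theorem}
For every $N\geq5$ there is $\epsilon_0>0$, depending only on $N$, with the following property. Let $f_0$ be spherically symmetric, vanish for $|v|\leq2$ and satisfy
$$\|f_0\|_*:=\sum_{|\alpha|+|\beta|\leq N+3}\iint(1+|x|)^{|\alpha|+3}(1+|v|)^{|\beta|}\,|\partial_x^\alpha\partial_v^\beta f_0|\,dv\,dx\leq\epsilon\leq\epsilon_0.$$
Then \eqref{VP} has a unique classical solution with data $f_0$. It is global and, for all $t\geq0$ and $x\in\R^3$, the following holds.
\begin{itemize}
\item Support: $f(t,x,v)=0$ if $|v|\leq1$.
\item Weighted bounds: for $\mathfrak z\in\mathbf k_0$ and $|\beta|\leq N$,
$$\iint|\mathfrak z|^2\,|\ZZ^\beta f|(t,x,v)\,dv\,dx\lesssim\epsilon.$$
\item Decay of the velocity averages: for $|\beta|\leq N-1$,
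$$\int|\ZZ^\beta f|(t,x,v)\,dv\lesssim\frac{\epsilon}{(1+|t-|x||)^2(1+|x|)^2}.$$
\item Decay of the field in $L^2$: for $|\gamma|\leq N$,
$$\|\nabla_xZ^\gamma\phi(t,\cdot)\|_{L^2(\R^3)}\lesssim\frac{\epsilon}{\sqrt{1+t}}.$$
\item Pointwise decay of the field: for $|\gamma|\leq N-1$,
$$|\nabla_xZ^\gamma\phi|(t,x)\lesssim\frac{\epsilon}{(1+t+|x|)^2}.$$
\end{itemize}
\end{Th}

\begin{Rq}
This statement contains Theorem 1.1 of \cite{Big}. That theorem assumes $N\geq12$ and has the weight $(1+|x|)^{|\alpha|+5}$ in the norm of the data. Its two pointwise estimates hold up to order $N-3$, and the last one has the weaker rate $(1+t)^{-1}(1+|x|)^{-1}$.
\end{Rq}

\begin{Rq}
The first part of \cite{Big} establishes a decay inequality for massless Vlasov fields which requires no symmetry and is of independent interest. We neither use nor reprove it.
\end{Rq}

We know of no proof of this theorem other than that of \cite{Big}, which builds on the vector field method of Fajman-Joudioux-Smulevici \cite{FJS}. In the attractive case, large solutions of \eqref{VP} can blow up \cite{LMR}. For the classical Vlasov-Poisson system, small data decay goes back to Bardos-Degond \cite{BD}, and derivatives were treated in \cite{HRV,Smu,Duan}. Wang \cite{Wang} also covered massive relativistic particles. Spherically symmetric solutions of the massive relativistic system were studied by Glassey-Schaeffer \cite{GS}, and Pankavich \cite{Pan} found their exact decay rates in the repulsive case.

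\subsection*{Main difficulties}

Set $y:=x-t\hv$ and $z:=\sqrt{1+|y|^2}$. There are three obstacles.
\begin{enumerate}
\item \emph{The angular part of $\nabla_v$ costs a factor $|x|$.} In Section 6 of \cite{Big}, a null form estimate is applied to each term of the commuted equation. We use the same cancellation once, before commuting, and as an exact identity (Lemma \ref{null}). The force term becomes a combination of $\partial_i$ and $S_v$ with coefficients of size $z|\nabla_x\phi|$.

\item \emph{These coefficients lose a power of $z$.} In \cite{Big} this is handled by a bootstrap on three weighted $L^1$ norms, two of which may grow. We use the single weight
\begin{equation}\label{defw}
w:=z^2+\frac{z^3}{1+t},
\end{equation}
whose decrease along free trajectories absorbs every error term. This is a form of Alinhac's ghost weight method \cite{Ali}. Powers of $(1+|x-tv|^2)^{1/2}$ and time-dependent weights were used together by Luk \cite{Luk} for the Landau equation.

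\item \emph{The top order derivatives of the field must be controlled.} Section 7 of \cite{Big} does so by proving $L^2$ estimates for velocity averages, through an auxiliary system of transport equations. Here Newton's formula bounds all the derivatives of the field pointwise, up to a factor $|x|^{-2}$ which is integrable at the center. The formula is used in Section 5 of \cite{Big} for the symmetric derivatives only. The idea that an explicit formula for the field can replace $L^p$ estimates appears in Duan's work \cite{Duan} on the classical system.
\end{enumerate}
Two further ingredients come from \cite{Big}: trading the weight $z$ for decay in $t-|x|$, and controlling the small velocities along characteristics. No result of that paper is used.

\subsection*{Basic notations}

We fix $N\geq5$ and set $M:=N+3$. Implicit constants depend only on $N$. Let $r:=|x|$, $B_r:=\{x'\in\R^3:|x'|\leq r\}$ and
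$$\T:=\partial_t+\hv\cdot\nabla_x,\qquad\tau_+:=1+t+r,\qquad\tau_-:=1+|t-r|.$$
Then $\T y=0$ and $\tau_-\lesssim z\leq\tau_+$. For $r\leq1$, the three quantities $\tau_-$, $z$, $\tau_+$ are comparable to $1+t$. Each weight of $\mathbf k_0$ is bounded by $z$, since $t-x\cdot\hv=-y\cdot\hv$ and $x\times\hv=y\times\hv$.

We commute only with
$$\G:=\{\partial_t,\partial_1,\partial_2,\partial_3,S,S_v\}.$$
These fields annihilate $\hv$, and their only nonzero brackets are $[\partial_t,S]=\partial_t$ and $[\partial_i,S]=\partial_i$. With $\Gamma^\beta$ ranging over all ordered products of elements of $\G$, we set
$$|g|_k:=\Big(\sum_{|\beta|\leq k}|\Gamma^\beta g|^2\Big)^{1/2},\qquad\rho_k[g]:=\int|g|_k\,dv,\qquad\En[g](t):=\iint w\,|g|_M\,dv\,dx.$$
The notation $|\cdot|_k$ also applies to vector valued functions and to functions of $(t,x)$. We let $E[g]$ be the gradient of the Newtonian potential of $\int g\,dv$. A field of the form $E=a(t,r)\,x$ is called radial, and its size is measured by
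$$\|E\|:=\sup_{t,x}\ \tau_+^2\big(|E|_N+\min(1,r^2)\,|E|_M\big).$$
A function $g(t,x,v)$ is called regular if it is smooth, spherically symmetric and, on bounded time intervals, compactly supported in $\{v\neq0\}$.

We use the Sobolev embedding $W^{n,1}(B)\subset C^0(B)$, where $B$ is a closed ball of $\R^n$ and $n\in\{3,6\}$. Applied in $x$ for each $v$, on any ball $B$ of radius $1$, it gives
\begin{equation}\label{Sob}
\sup_B\rho_k[g]\lesssim\int_B\rho_{k+3}[g]\,dx.
\end{equation}

\subsection*{Structure of the paper}

Section \ref{secdecay} bounds the velocity averages and the field in terms of $\En$. Section \ref{secenergy} shows that $\En$ is nonincreasing for the Vlasov equation in a small radial field. Section \ref{secproof} combines the two by iteration, so that no local existence theory is needed.

\section{Pointwise decay estimates}\label{secdecay}

In this section $g$ is regular, $t$ is fixed, and we write $\rho_k=\rho_k[g]$ and $\En=\En[g](t)$.

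\subsection{Velocity averages}

We first record what the symmetry implies for derivatives.

\begin{Lem}\label{sym}
The function $\rho_k$ depends only on $(t,r)$, and $|\partial_r\rho_k|\leq\rho_{k+1}$ almost everywhere. Moreover, for any smooth function $\phi$ of $(t,x)$ depending only on $(t,r)$,
$$|\ZZ^\beta g|\lesssim|g|_{|\beta|}\qquad\text{and}\qquad|\nabla_xZ^\gamma\phi|\lesssim|\nabla_x\phi|_{|\gamma|}.$$
\end{Lem}

\begin{proof}
A rotation of $(x,v)$ preserves $\partial_t$, $S$, $S_v$ and acts orthogonally on $(\partial_1,\partial_2,\partial_3)$. It therefore acts on $(\Gamma^\beta g)_{|\beta|=j}$ by a tensor power of an orthogonal matrix. Thus $|g|_k$ is spherically symmetric and $\rho_k$ is radial. The bound on $\partial_r\rho_k$ follows from $|\partial_r|g|_k|\leq|g|_{k+1}$.

The bracket of $\widehat\Omega_{ij}$ with an element of $\G$ is $0$ or $\pm\partial_l$. We can thus move the rotations in $\ZZ^\beta$ and $Z^\gamma$ to the right, where they annihilate $g$ and $\phi$. Finally, we move $\nabla_x$ to the right by using $\partial_iS=(S+1)\partial_i$.
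\end{proof}

The next result is a weighted $L^1$ version of the radial lemma of Strauss \cite{Str}.

\begin{Pro}\label{density}
We have
$$\int\tau_-^2\rho_M\,dx\lesssim\En,\qquad\rho_{M-1}\lesssim\frac{\En}{\tau_-^2\,r^2},\qquad\rho_N\lesssim\frac{\En}{\tau_-^2(1+r)^2}.$$
\end{Pro}

\begin{proof}
The first bound holds because $\tau_-^2\lesssim w$. By Lemma \ref{sym}, $|\partial_r(\tau_-^2\rho_{M-1})|\leq3\tau_-^2\rho_M$. Hence
$$r^2\,\tau_-^2\rho_{M-1}(t,r)\leq3\int_r^\infty(\tau_-^2\rho_M)(t,s)\,s^2\,ds\lesssim\En.$$
This is the second bound, and it gives the third one for $r\geq1$. For $r\leq1$, use \eqref{Sob} on $B_1$, where $\tau_-$ is comparable to $1+t$.
\end{proof}

\subsection{The force field}

\begin{Pro}\label{field}
The field $E=E[g]$ is smooth and radial, and $\|E\|\lesssim\sup_{t\geq0}\En[g](t)$.
\end{Pro}

\begin{proof}
Let $\rho:=\int g\,dv$. Integrating $\partial_r(r^2\partial_r\phi)=r^2\rho$ gives Newton's formula
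$$E=a\,x,\qquad a(t,x)=\int_0^1\rho(t,\lambda x)\,\lambda^2\,d\lambda.$$
The fields $\partial_t$ and $S$ commute with the substitution $x\mapsto\lambda x$, while $\partial_i$ produces a factor $\lambda\leq1$. Since $|\rho|_k\leq\rho_k$ and $\rho_k$ is radial,
$$|a|_k(t,x)\leq\int_0^1\rho_k(t,\lambda x)\,\lambda^2\,d\lambda=\frac1{4\pi r^3}\int_{B_r}\rho_k\,dx'.$$
By the Leibniz rule $|E|_k\lesssim r|a|_k+|a|_{k-1}$, so that, for $1\leq k\leq M$,
\begin{equation}\label{Newton}
|E|_k(t,x)\lesssim\frac1{r^2}\int_{B_r}\rho_k\,dx'+\frac1{r^3}\int_{B_r}\rho_{k-1}\,dx'.
\end{equation}
We now insert the bounds of Proposition \ref{density}.
\begin{itemize}
\item Let $r\geq1$. Then $r\,\tau_-(t,x')\gtrsim\tau_+(t,x)$ for all $x'\in B_r$. Indeed, $r\gtrsim\tau_+(t,x)$ if $t\leq2r$, and $\tau_-(t,x')\geq1+t/2\gtrsim\tau_+(t,x)$ otherwise. The first bound then gives $|E|_M\lesssim\En\tau_+^{-2}$.
\item Let $r\leq1$. On $B_r$, the weight $\tau_-$ is comparable to $\tau_+(t,x)$. As $\int_{B_r}|x'|^{-2}dx'=4\pi r$, the first two bounds give $|E|_M\lesssim\En\tau_+^{-2}r^{-2}$. The third one gives $|E|_N\lesssim\En\tau_+^{-2}$.
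\end{itemize}
\end{proof}

\section{The energy estimate}\label{secenergy}

\subsection{The null structure of the equation}

For a spherically symmetric function, the force term can be written without angular derivatives in $v$.

\begin{Lem}\label{null}
If $f$ is spherically symmetric and $E$ is radial, then $\sigma E\cdot\nabla_vf=\PP f$, where
$$\PP:=\frac{\sigma}{|v|}\Big((E\cdot\hv)\,S_v+\big((E\cdot y)\,\hv-(E\cdot\hv)\,y\big)\cdot\nabla_x\Big).$$
Writing $\PP=c^0S_v+\sum_ic^i\partial_i$ and $c=(c^0,\dots,c^3)$, we have
\begin{equation}\label{coeff}
|c|_k\lesssim z\,|E|_k\qquad\text{for }|v|\geq1\text{ and }k\leq M.
\end{equation}
\end{Lem}

\begin{proof}
The symmetry of $f$ reads $v\times\nabla_vf=-x\times\nabla_xf$. Taking the scalar product with $\hv\times E$ gives
$$|v|\,E\cdot\nabla_vf-(E\cdot\hv)\,S_vf=\big((E\cdot x)\,\hv-(x\cdot\hv)\,E\big)\cdot\nabla_xf.$$
Since $E$ is parallel to $x$, we have $(x\cdot\hv)E=(E\cdot\hv)x$. The vector $(E\cdot x)\hv-(E\cdot\hv)x$ does not change when $x$ is replaced by $x-t\hv$, which proves the identity.

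The bound \eqref{coeff} follows from the Leibniz rule. Indeed, the fields of $\G$ map $\hv$ to $0$, $|v|^{-1}$ to $0$ or $-|v|^{-1}$, and $y$ to $0$, $y$, $-\hv$ or a constant vector.
\end{proof}

\subsection{Monotonicity of the energy}

\begin{Pro}\label{energy}
There is $\eta_0>0$, depending only on $N$, with the following property. Let $E$ be a smooth radial field with $\eta:=\|E\|\leq\eta_0$. Let $h\in C_c^\infty(\R^6)$ be spherically symmetric and vanish for $|v|\leq3/2$. Then the problem
\begin{equation}\label{lin}
\T f+\sigma E\cdot\nabla_vf=0,\qquad f(0,\cdot,\cdot)=h
\end{equation}
has a regular solution, which vanishes for $|v|\leq1$ and satisfies
$$\forall\,t\geq0,\qquad\En[f](t)\leq\En[f](0)\lesssim\|h\|_*.$$
\end{Pro}

\begin{proof}
Along the characteristics $(X,V)$ we have $|\dot X|=1$ and $|\dot V|\leq\eta(1+t)^{-2}$. If $\eta_0\leq1/4$, those starting in $\{|v|>5/4\}$ are therefore global and stay in $\{|v|>1\}$. We transport $h$ along them and extend it by zero. As the flow commutes with rotations, this gives a regular solution. By Lemma \ref{null}, it satisfies $\T f=-\PP f$. We write $\En=\En[f]$ and
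$$\D(t):=\iint\frac{z^3}{(1+t)^2}\,|f|_M\,dv\,dx.$$

\emph{Step 1: commutation.} The operator $\T$ commutes with all the fields of $\G$ except $S$, and $\T S=(S+1)\T$. Hence $\T\Gamma^\beta=\widetilde\Gamma^\beta\T$, where $\widetilde\Gamma^\beta$ is obtained from $\Gamma^\beta$ by replacing $S$ with $S+1$. It follows that
$$(\T+\PP)\Gamma^\beta f=[\PP,\Gamma^\beta]f-(\widetilde\Gamma^\beta-\Gamma^\beta)\PP f.$$
For $|\beta|\leq M$, the Leibniz rule bounds the right hand side by a sum of terms $|c|_j|f|_k$ with $j,k\leq M$ and $j+k\leq M+1$. It bounds $|\PP f|_{M-1}$ in the same way. In each term, either $j\leq N$ or $k\leq3$. By \eqref{coeff},
\begin{equation}\label{comm}
\sum_{|\beta|\leq M}|(\T+\PP)\Gamma^\beta f|+|\PP f|_{M-1}\lesssim Q:=z\,\big(|E|_N|f|_M+|E|_M|f|_3\big).
\end{equation}

\emph{Step 2: the error term.} Since $z\leq\tau_+$ and $1+t\leq\tau_+$,
$$\frac{wz}{\tau_+^2}=\frac{z^3(1+t+z)}{(1+t)\,\tau_+^2}\leq\frac{2z^3}{(1+t)^2}.$$
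The definition of $\|E\|$ then gives
$$wQ\lesssim\eta\,\frac{z^3}{(1+t)^2}\Big(|f|_M+\mathbf 1_{r\leq1}\,r^{-2}|f|_3\Big).$$
On $B_1$, the weight $z$ is comparable to $1+t$ and $r^{-2}$ is integrable. By \eqref{Sob} and $M\geq6$, we have $\int_{B_1}r^{-2}\rho_3[f]\,dx\lesssim\int_{B_1}\rho_M[f]\,dx$. Therefore
\begin{equation}\label{error}
\iint wQ\,dv\,dx\lesssim\eta\,\D.
\end{equation}

\emph{Step 3: monotonicity.} The function $u:=|f|_M$ is locally Lipschitz, and $|(\T+\PP)u|\lesssim Q$ almost everywhere by \eqref{comm}. Since $\T z=0$, we have $\T w=-z^3(1+t)^{-2}$. Integrating $(\T+\PP)(wu)$ in $(x,v)$, we find for almost every $t$
$$\En'+\D=\iint\Big(w\,(\T+\PP)u+(\PP w)\,u+(\operatorname{div}_{x,v}\PP)\,wu\Big)\,dv\,dx.$$
Now $S_vw=0$ and $|\nabla_xw|\lesssim w$, so $|\PP w|\lesssim|c|\,w$. Also $\operatorname{div}_{x,v}\PP=S_vc^0+3c^0+\sum_i\partial_ic^i$ is $O(|c|_1)$. By \eqref{coeff} the integrand is thus $O(wQ)$, and \eqref{error} yields
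$$\En'+\D\leq C\eta\,\D.$$
If $C\eta_0\leq1$, then $\En$ is nonincreasing.

\emph{Step 4: the initial energy.} In $\Gamma^\beta$, with $|\beta|\leq M$, substitute $\partial_t=\T-\hv\cdot\nabla_x$ and move $\T$ to the right. This writes $\Gamma^\beta f$ as a combination, with coefficients polynomial in $\hv$, of terms of two kinds.
\begin{itemize}
\item Terms $\Gamma^\kappa f$, where $|\kappa|\leq M$ and $\Gamma^\kappa$ does not contain $\partial_t$. At $t=0$ these are products of $\partial_i$, $x\cdot\nabla_x$ and $v\cdot\nabla_v$ applied to $h$. As $w\lesssim(1+r)^3$ at $t=0$, they contribute $O(\|h\|_*)$ to $\En(0)$.
\item Terms $\Gamma^\kappa\T f=-\Gamma^\kappa\PP f$, where $|\kappa|\leq M-1$. By \eqref{comm} and \eqref{error}, they contribute $O(\eta\D(0))$.
\end{itemize}
Since $\D(0)\leq\En(0)<\infty$, the second contribution is absorbed if $\eta_0$ is small. Hence $\En(0)\lesssim\|h\|_*$.
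\end{proof}

\section{Proof of Theorem \ref{theorem}}\label{secproof}

\subsection{Uniform bounds for the iterates}

Radial cutoffs and a radial mollifier give spherically symmetric functions $h_n\in C_c^\infty(\R^6)$, $n\geq1$, which vanish for $|v|\leq3/2$ and satisfy $\|h_n-f_0\|_*\leq2^{-n}\epsilon$. Let $E_0:=0$. Let $f_n$ be the solution of \eqref{lin} with field $E_{n-1}$ and data $h_n$, and let $E_n:=E[f_n]$.

If $\|E_{n-1}\|\leq\eta_0$, then Propositions \ref{energy}, \ref{density} and \ref{field} show that $f_n$ vanishes for $|v|\leq1$ and that
\begin{equation}\label{uniform}
\En[f_n]\lesssim\epsilon,\qquad\rho_N[f_n]\lesssim\frac{\epsilon}{\tau_-^2(1+r)^2},\qquad\|E_n\|\lesssim\epsilon,
\end{equation}
with constants independent of $n$. For $\epsilon_0$ small we recover $\|E_n\|\leq\eta_0$, so \eqref{uniform} holds for all $n$. By Lemma \ref{sym}, these bounds contain all the estimates of the theorem. It only remains to pass to the limit and to prove uniqueness.

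\subsection{Convergence and uniqueness}

\emph{A stability inequality.} Let $f$ be spherically symmetric, vanish for $|v|\leq1$ and satisfy $\rho_1[f]\lesssim\epsilon\tau_-^{-2}(1+r)^{-2}$. By symmetry $|\nabla_vf|\leq|S_vf|+r|\nabla_xf|$. As $1+r\leq(1+t)\tau_-$, we get
$$\int|\nabla_vf|\,dv\lesssim\epsilon(1+t)^2(1+r)^{-3}.$$
The convolution of $(1+r)^{-3}$ with $r^{-2}$ is bounded. So, as in \cite{Duan}, Fubini's theorem gives for any integrable $g$
$$\iint|E[g]|\,|\nabla_vf|\,dv\,dx\lesssim\epsilon(1+t)^2\|g\|_{L^1}.$$
Suppose now that $f$ and $\widetilde f$ solve the Vlasov equation with bounded fields $E$ and $\widetilde E$, where $E-\widetilde E=E[g]$. Then
$$(\T+\sigma\widetilde E\cdot\nabla_v)(f-\widetilde f)=-\sigma E[g]\cdot\nabla_vf.$$
The transport operator is divergence free, so
\begin{equation}\label{stab}
\|(f-\widetilde f)(t)\|_{L^1}\leq\|(f-\widetilde f)(0)\|_{L^1}+C\epsilon\int_0^t(1+s)^2\|g(s)\|_{L^1}\,ds.
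\end{equation}
This holds whenever $f-\widetilde f$ is $C^1$, bounded, and bounded in $L^1$ locally in time. Indeed, on a bounded set of $x$, a cutoff at $|v|=\delta$ costs $O(\delta^2)$, and a cutoff at $|x|+|v|=R$ costs $O(R^{-1})$.

\medskip
\emph{Convergence.} Write $\|g\|_T:=\sup_{t\leq T}\|g(t)\|_{L^1}$ and $d_n(T):=\|f_{n+1}-f_n\|_T$. By \eqref{stab}, for $n\geq2$,
$$d_n(T)\leq2^{1-n}\epsilon+C\epsilon\int_0^T(1+s)^2d_{n-1}(s)\,ds.$$
Gr\"onwall's lemma, applied to the partial sums, gives $\sum_nd_n(T)<\infty$. Thus $f_n$ converges to some $f$ in $\|\cdot\|_T$, for every $T$.

For $\ZZ\in\VV$ and $0<\lambda\leq1$, Taylor's formula along the flow of $\ZZ$ gives
$$\|\ZZ g\|_T\lesssim\lambda^{-1}\|g\|_{3T+1}+\lambda\|\ZZ^2g\|_{3T+1}.$$
By \eqref{uniform} and Lemma \ref{sym}, $\ZZ^\beta f_n$ is bounded in these norms for $|\beta|\leq N+3$. By induction on $|\beta|$, it converges in them for $|\beta|\leq N+2$. This has the following consequences.
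\begin{itemize}
\item The fields of $\VV$ span the tangent space on $\{v\neq0\}$, and $N+2\geq7$. The Sobolev embedding in $\R^6$ therefore gives $f_n\to f$ in $C^1_{\mathrm{loc}}$. The limit is bounded, since $\|f_n\|_{L^\infty}=\|h_n\|_{L^\infty}\lesssim\epsilon$.
\item By \eqref{Sob}, $\rho_{N-1}[f_n-f_m]\to0$ uniformly on $[0,T]\times\R^3$ as $n,m\to\infty$. In particular $E_n\to E[f]=\nabla_x\phi$.
\item By \eqref{Newton}, $|E_n-E_m|_{N-1}\to0$ locally uniformly, and $|E_n-E_m|_N\to0$ locally uniformly on $\{x\neq0\}$.
\end{itemize}
Hence $(f,\phi)$ is a global classical solution with data $f_0$. It is spherically symmetric and vanishes for $|v|\leq1$.

\medskip
\emph{The estimates.} We use Lemma \ref{sym} and \eqref{uniform}. Since $|\mathfrak z|^2\leq w$, Fatou's lemma gives the weighted bounds. The two pointwise estimates pass to the limit by the last two items above. For $|\gamma|\leq N$, the derivatives of $E_n$ are $O(\epsilon\tau_+^{-2})$ and converge for $x\neq0$. They therefore converge in $L^2(\R^3)$ at each time, and
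$$\|\nabla_xZ^\gamma\phi(t,\cdot)\|_{L^2}^2\lesssim\epsilon^2\int_0^\infty\frac{r^2\,dr}{(1+t+r)^4}\leq\frac{\epsilon^2}{1+t}.$$

\emph{Uniqueness.} Let $\widetilde f$ be any classical solution with data $f_0$, symmetric or not. Its field is bounded on compact time intervals, so \eqref{stab} applies with $g=f-\widetilde f$. Gr\"onwall's lemma gives $\widetilde f=f$ on the interval of existence of $\widetilde f$. \hfill$\blacksquare$

\end{document}
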